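\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fd}{\mathfrak d}
\newcommand{\tW}{\widetilde W}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Elastic junctions of rods and a plate.\\ A self-adjoint extension model for the whole long-wave spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

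\begin{abstract}
We study the three-dimensional system of anisotropic elasticity in a junction of a plate of thickness $O(h)$ and rods of diameter $O(h)$. On the skeleton of the junction we construct a self-adjoint extension of the Kirchhoff plate and rod operators, in which every joint is described by one symmetric matrix. We prove that this model approximates the elasticity operator in the norm-resolvent sense. It reproduces every eigenvalue $\lambda\le ch^{-2}$, with its correct index, up to the relative error $O(\eps|\ln\eps|)$. Here $\eps=h/d+(h^2\lambda)^{1/4}$, and $d$ bounds from below the lengths of the rods and their distances from each other and from the edge. The constants depend neither on the index of the eigenvalue, nor on the number of rods, nor on the contrast between the rods and the plate.
\end{abstract}

\section{Introduction}

\subsection{Motivations}

A thin plate carrying thin rods shrinks to a hybrid domain: a plane region with segments attached at isolated points. The limit problems miss a part of the interaction between the elements, and this part may decay only as $|\ln h|^{-1}$ with the relative thickness $h$. J.-L.~Lions \cite{Lions} raised the question of modelling such singular perturbations by self-adjoint extensions of the limit operators. Bunoiu, Cardone and Nazarov \cite{BCN1,BCN2} answered it for a scalar equation. For rods that are $h^{-1}$ times stiffer and heavier than the plate, their model gives the first $N$ eigenvalues with the error $c(N)h^{1/2}|\ln h|^3$. The structures behind the question are elastic, and the present paper answers it for the elasticity system.

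Limit problems for elastic junctions of plates and rods were derived in \cite{Gruais,GMMMS,BGG}. Three later lines of work are the closest to ours.
\begin{itemize}
\item Buttazzo, Cardone and Nazarov \cite{ButCN} treated the static problem for a plate clamped over a small area. They justified a self-adjoint extension, built from an elastic logarithmic capacity, with the precision $h^{1/2}|\ln h|$. Our joint matrix is an analogue of that capacity.
\item Nazarov \cite{Na21} used self-adjoint extensions to couple the reduced models of an isotropic plate and rods. Point forces and moments are also used, with a heuristic regularization, to compute waves in plates carrying large arrays of rods \cite{WDC}.
\item Nazarov \cite{Na25} constructed asymptotics of the static fields and of the low-frequency spectrum for a homogeneous isotropic junction with a clamped edge.
\end{itemize}
For a single plate, eigenvalue asymptotics and error bounds are given in \cite{DDFR,Na02}. Norm-resolvent estimates for infinite periodic plates and rods are proved in \cite{CV,CVZ}. We know of no earlier operator estimate for an elastic junction of rods and a plate, and of no eigenvalue estimate for it that is uniform in the index, the contrast or the number of rods.

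\subsection{Formulation of the spectral problem}

Let $\omega_0\subset\R^2$ be a bounded domain with a smooth boundary and let $t\in(0,1)$. In the coordinates $x=(y,z)\in\R^2\times\R$, the plate and the rods are
\[
\Omega_0(h)=\omega_0\times(-th,th),\qquad
\Omega_j(h)=(P^j+h\omega_j)\times(-th,l_j),\quad j=1,\dots,J .
\]
Each $\omega_j$ is a simply connected Lipschitz domain with centroid at the origin and closure in the open unit disk. For some $d\in(0,1]$, much larger than $h$, the points $P^j\in\omega_0$ and the lengths satisfy
\[
l_j\ge d,\qquad \operatorname{dist}(P^j,\partial\omega_0)\ge d,\qquad |P^j-P^k|\ge d\quad(j\ne k).
\]
The junction $\Xi(h)$ is the union of $\Omega_0(h),\dots,\Omega_J(h)$. The sockets are $\theta_j(h)=\Omega_0(h)\cap\Omega_j(h)$, and $\Omega_\bullet(h)$ is the plate with the closed sockets removed.

The elasticity tensor $A$ and the density $\rho$ equal $A_0,\rho_0$ in $\Omega_\bullet(h)$ and $\kappa_jA_j,\kappa_j\rho_j$ in $\Omega_j(h)$. The $A_i$ are constant, symmetric and positive definite, with arbitrary anisotropy, and $\rho_i>0$. The triples $(\omega_j,A_j,\rho_j)$ are taken from a fixed finite list. The \emph{contrasts $\kappa_j>0$ are arbitrary}; the choice $\kappa_j=h^{-\alpha}$ corresponds to \cite{BCN2}. We put $\kappa_0=1$.

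The lateral side of the plate and the upper end of each rod are either clamped or traction-free, in any combination. The rest of the surface is traction-free. Let $H$ be the space of fields in $H^1(\Xi(h))^3$ vanishing on the clamped part, and let $e(U)$ be the symmetric gradient. The form
\[
a(U,\varphi)=\int_{\Xi(h)}Ae(U):e(\varphi)\,dx,\qquad U,\varphi\in H,
\]
generates a self-adjoint operator $\cT^h$ in $L^2(\Xi(h);\rho\,dx)^3$ with the eigenvalues
\[
0\le\lambda^1(h)\le\lambda^2(h)\le\dots\to+\infty .
\]
Except in Section \ref{s52}, all constants depend only on $\omega_0,t,A_0,\rho_0$ and the finite list. They do not depend on $h$, $d$, $J$, $P^j$, $l_j$ or $\kappa_j$.

\subsection{The hybrid model}

The model operator $\cA^h$ acts by the usual plate and rod equations. At $P^j$ the plate is loaded by the force and moment $b_j\in\R^6$ transmitted by the rod. The displacement and rotation of the foot of the rod differ from those of the regular part of the plate field by a linear function of $b_j$. As in \cite{BCN2}, such an operator may have large negative eigenvalues. If $\mu_n^h$ are the non-negative ones, then Theorem \ref{main} gives
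\[
|\lambda^n(h)-\mu_n^h|\le c\,\eps|\ln\eps|\,\lambda^n(h),\qquad \eps=h/d+(h^2\lambda^n(h))^{1/4},
\]
whenever $\eps$ is below a fixed constant. For fixed $d$ and flexural eigenvalues $\lambda^n(h)=O(h^2)$, the relative error is $O(h|\ln h|)$. It tends to zero on the whole range $\lambda^n(h)=o(h^{-2})$, that is, up to the order at which thickness vibrations appear.

Three features distinguish the problem from the scalar one. First, the boundary layer at a joint is truly three-dimensional and decays only algebraically. We control it by one weighted estimate, which comes from the affine invariance of the space of strains in a layer. Second, a torque about the axis of a rod creates a displacement of order $|y-P^j|^{-1}$. This is not square integrable, so no point interaction in $L^2$ describes it. We show that the torque may be coupled to the \emph{mean} rotation of the plate instead. Third, the edge effects limit the energy error to $O(\eps^{1/2})$. We double this order by the classical device of evaluating the energy functional, which is stationary at the solution.

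\subsection{Outline of the paper}

Section \ref{s2} describes the reduced elements and a family of self-adjoint extensions, in the spirit of \cite{BF,BCN2}. Section \ref{s3} selects the extension by an analysis of the boundary layer. Section \ref{s4} contains the justification and ends with Theorem \ref{main}. Section \ref{s5} gives an explicit consequence. We use without proof Korn's inequalities in bounded Lipschitz domains and the local regularity estimates for elliptic boundary value problems \cite{ADN}.

\section{Statement of the problem on the hybrid domain}\label{s2}

\subsection{The reduced plate and rods}

From now on lengths are measured in units of $h$. We write $\Xi,\Omega_i,\Omega_\bullet,\theta_j$ for the stretched sets and keep the notation $P^j$, $a$, $H$. The stretched operator $\cT$ is unitarily equivalent to $h^2\cT^h$. The skeleton consists of $G_0=h^{-1}\omega_0$ and $G_j=(-t,l_j/h)$. The cross-sections are $\Theta_0=(-t,t)$ and $\Theta_j=\omega_j$.

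Near the $j$-th rod, $y$ is counted from $P^j$, $r=|y|$ and $B_q=\{r<q\}$. \emph{In all norms and scalar products, integrals over the $j$-th rod or over $G_j$ are multiplied by $\kappa_j$.} An unmarked norm is an $L^2$-norm, and for displacements and loads it includes the density.

A skeleton field is a pair $v=(u,w)$ on each $G_i$. On the plate, $u\in\R^2$ is the in-plane displacement and $w$ the deflection. On a rod, $u_1$ is the axial displacement, $u_2$ the twist angle and $w\in\R^2$ the deflection. Put
\begin{align*}
Ev&=(e(u),\nabla^2w),&\cK v&=(u-z\nabla w,\ w)&&\text{on the plate},\\
Ev&=(u',w''),&\cK v&=(w_1-y_2u_2,\ w_2+y_1u_2,\ u_1-y\cdot w')&&\text{on a rod}.
\end{align*}
A field is \emph{admissible} if $u\in H^1$, $w\in H^2$, and $u,w,\nabla w$ vanish on the clamped parts. On a rod, $\nabla$ means $\partial_z$.

In both cases $e(\cK v)=Y\,Ev$, where the matrix $Y$ depends only on the point of the cross-section. Moreover $Ev=0$ exactly when $\cK v$ is a rigid motion $(p_1,p_2,p_3)+(p_4,p_5,p_6)\times x$. We then call $v$ rigid and identify both $v$ and $\cK v$ with $p\in\R^6$. For a field on $G_j$, let $\gamma_jv\in\R^6$ be the rigid field with the same values of $u,w,w'$ at $z=-t$. For a plate field, the corresponding vector at the origin is
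\[
\gamma v=(u_1,u_2,w,\partial_2w,-\partial_1w,\rot u)(0),\qquad \rot u=\tfrac12(\partial_1u_2-\partial_2u_1).
\]

For a constant value $\beta$ of $Ev$, let $X\beta$ be a minimizer, chosen linearly in $\beta$, in
\[
D_i\beta\cdot\beta=\min_{\varphi\in H^1(\Theta_i)^3}\int_{\Theta_i}A_i(Y\beta+e(\varphi)):(Y\beta+e(\varphi)).
\]
The matrices $D_i$ are the classical stiffness matrices. They are positive definite, because $Y\beta+e(\varphi)=0$ forces $\beta=0$. The matrix $D_0$ does not couple $e(u)$ with $\nabla^2w$, see \cite{ButCN}. The stress $\Sigma\beta=A_i(Y\beta+e(X\beta))$ satisfies
\begin{equation}\label{cell}
\int_{\Theta_i}\Sigma\beta:e(\varphi)=0\quad\forall\varphi\in H^1(\Theta_i)^3,\qquad
\int_{\Theta_i}\Sigma\beta:Y\beta'=D_i\beta\cdot\beta'.
\end{equation}
We introduce the three-dimensional ansatz and the reduced forms
\[
\cU v=\cK v+X\,Ev,\qquad \ba_i(v,\psi)=\kappa_i\int_{G_i}D_iEv\cdot E\psi,\qquad \ba=\sum\nolimits_{i=0}^J\ba_i .
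\]

Let $\cJ v$ be $\cK v$ without the terms containing $\nabla w$. It belongs to
\[
\widehat\fL=\bigoplus\nolimits_{i=0}^JL^2(\Omega_i;\kappa_i\rho_i\,dx)^3 .
\]
Since $\Omega_0$ is not perforated, $\widehat\fL$ is the orthogonal sum of $L^2(\Xi;\rho\,dx)^3$ and the $L^2$-spaces on spare copies of the sockets. Fields on $\Xi$ are extended by zero to these copies. Let $\fL$ be the space of square integrable skeleton fields with the norm $\|v\|=\|\cJ v\|$, so that $\cJ:\fL\to\widehat\fL$ is an isometry. The differential expression $\cL$ is defined by $(\cL v,\psi)=\ba(v,\psi)$ for $\psi\in C_c^\infty$.

\subsection{Two lemmas on the dimension reduction}

In the first lemma, $|\cdot|_\Theta$ is the $L^2$-norm over the cross-section. On the plate we always apply the lemma to fields with $EV=0$ near the sockets, so the perforation plays no role.

\begin{lemma}\label{cons}
On one element, let $EV,EV'\in H^1$ and $\varphi=\cK\psi+\varphi^\perp$, with both terms in $H^1$. Then
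\begin{equation}\label{c1}
|a(\cU V,\varphi)-\ba_i(V,\psi)|\le c\kappa_i\int_{G_i}|\nabla EV|\,(|e(\varphi)|_\Theta+|\varphi^\perp|_\Theta)+c\kappa_i\int_{\partial G_i}|EV|\,|\varphi^\perp|_\Theta .
\end{equation}
Furthermore, $a(\cU V,\cU V')=\ba_i(V,V')+\fd(V,V')$ with a symmetric form
\[
\fd(V,V')=\kappa_i\int_{G_i}\big(Q_1(\nabla EV,EV')+Q_1(\nabla EV',EV)+Q_2(\nabla EV,\nabla EV')\big),
\]
where $Q_1,Q_2$ are bilinear with constant coefficients.
\end{lemma}

\textbf{Proof.} The strain $e(\cU V)$ is the sum of $A_i^{-1}\Sigma\,EV$ and of products of entries of $X$ and $\nabla EV$. This gives the second assertion, and reduces \eqref{c1} to the pairing of $\Sigma\,EV$ with $e(\varphi)$. By \eqref{cell}, its pairing with $e(\cK\psi)$ is $\ba_i(V,\psi)$, and the cross-sectional derivatives of $\varphi^\perp$ do not contribute. The remaining derivatives of $\varphi^\perp$ are moved to $EV$ by integration by parts. $\blacksquare$

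\medskip
The next lemma glues local rigid motions, an idea familiar from \cite{FJM,Griso}.

\begin{lemma}\label{dec}
For $\varphi\in H$ there is a smooth admissible field $\psi=\Pi\varphi$ with the following properties. At every joint, $\psi_0$ on $B_3$ and $\psi_j$ on $\{z<3\}$ are one and the same rigid motion. The remainder $\varphi^\perp=\varphi-\cK\psi$ satisfies
\begin{equation}\label{d1}
\|E\psi\|+\|\varphi^\perp\|_{H^1}\le c\|e(\varphi)\|.
\end{equation}
\end{lemma}

\textbf{Proof.} Cover the skeleton, with bounded multiplicity, by uniformly Lipschitz cells of size of order one. Take a partition of unity $\{\phi_k\}$ with bounded derivatives such that the $k$-th cell contains a fixed neighbourhood of $\operatorname{supp}\phi_k$ in the skeleton. At each joint use a single cell $B_4\cup\{z<4\}$, with $\phi_k=1$ on $B_3\cup\{z<3\}$.

To each cell we assign a rigid motion $p^k$ such that $\|\varphi-p^k\|_{H^1}\le c\|e(\varphi)\|$ in the part of $\Xi$ over the cell. Away from the joints this is Korn's inequality, and we take $p^k=0$ for cells adjacent to a clamped part. At a joint, Korn's inequality gives one rigid motion for the piece of $\Omega_\bullet$ and one for the piece of the rod. Comparing traces on the wall of the socket, we see that they differ by at most $c$ times the sum of the two unweighted norms of $e(\varphi)$. We choose the motion of the rod if $\kappa_j\ge1$ and that of the plate otherwise. In both cases the weighted inequality holds with a constant independent of $\kappa_j$.

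Put $\psi=\sum_k\phi_kp^k$. On $\operatorname{supp}\phi_k$ we have $\psi-p^k=\sum_m\phi_m(p^m-p^k)$. Each difference occurring here is bounded by the norms of $\varphi-p^m$ and $\varphi-p^k$ on the overlap of the cells. Summation gives \eqref{d1}. $\blacksquare$

\medskip
The same construction applies in the layer $\Lambda=\R^2\times\Theta_0$, without a rod and with $\theta=\omega_j\times\Theta_0$. For the cell $B_4$ we then take the $L^2(\theta)$-projection of $\varphi$ on the rigid motions. This operator $\Pi$ is linear, reproduces rigid motions and preserves compactness of supports. As it is local, \eqref{d1} also holds with the weights $(1+r)^{\pm1/2}$. If $\varphi$ is rigid on $\theta$, then $\Pi\varphi=\varphi|_\theta$ on $B_3$.

\subsection{Singular solutions}

The plate operator $\cL$ has an even, symmetric, block-diagonal fundamental matrix $\mathbb F$. Its in-plane block is a constant matrix times $\ln r$ plus a function homogeneous of degree $0$. Its bending entry is a quadratic form times $\ln r$ plus a function homogeneous of degree $2$; see \cite[Thm.~7.1.20]{Ho} and \cite{ButCN}.

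The field $\Phi b=\sum_k\Phi_kb_k$ of a point force and moment $b\in\R^6$ is defined by $(\Phi b,m)=b\cdot\gamma(\mathbb F*m)$ for $m\in C_c^\infty$. Thus
\begin{equation}\label{fund}
\ba_0(\Phi b,\psi)=b\cdot\gamma\psi
\end{equation}
for compactly supported $\psi$ that are rigid near the origin. The strains $E\Phi_k$ are homogeneous of degree $-1$ for $k=1,2,4,5$. The field $\Phi_6$ is in-plane and homogeneous of degree $-1$. The components $3$ and $6$ thus play special roles, and we write
\[
\bar b=(b_1,b_2,0,b_4,b_5,b_6),\qquad b^\circ=(b_1,\dots,b_5,0).
\]
Let $\Phi^R$ be $\Phi$ with $\ln r$ replaced by $\ln(r/R)$. Then $\Phi^R_3-\Phi_3$ is a deflection given by a quadratic form, while
\begin{equation}\label{N}
\Phi^R\bar b=\Phi\bar b+\ln R\;Nb .
\end{equation}
Here $Nb$ is a rigid field. The rows and columns $3$ and $6$ of the matrix $N$ are zero.

Fix $\zeta\in C^\infty(\R)$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. On the plate we write $\zeta=\zeta(r)$ and $\chi=\zeta(r/R)$, with a subscript $j$ when the centre is $P^j$. The field $m_b=\cL((\zeta-1)\Phi b)$ is smooth and supported in $2\le r\le3$. For smooth $\psi$,
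\begin{equation}\label{mb}
(\zeta\Phi b,\cL\psi)=(m_b,\psi)+b\cdot\gamma\psi .
\end{equation}
Taking $\psi=\mathbb F*m$ shows that $\mathbb F*m_b=(\zeta-1)\Phi b$. This field vanishes near the origin, so $(m_b,\Phi b')=0$. Hence the form
\begin{equation}\label{M}
M(b,b'):=(m_b,\zeta\Phi b')=(m_b,(\zeta-1)\Phi b')=(m_b,\mathbb F*m_{b'})
\end{equation}
is symmetric.

\subsection{The generalized Green formula and self-adjoint extensions}

For a field $v=(u,w)$ on $G_0$, let $\langle\rot v\rangle$ be the mean value of $\rot u$ over $G_0$. It equals the circulation of $u$ along $\partial G_0$ divided by $2|G_0|$, so it vanishes if the edge is clamped. Put
\[
\gamma_j^0v=\big(u(P^j),\,w(P^j),\,\partial_2w(P^j),\,-\partial_1w(P^j),\,\langle\rot v\rangle\big)\in\R^6 .
\]
Let $\mathfrak H$ be the set of $v\in\fL$ for which there are $F\in\fL$ and $b_1,\dots,b_J\in\R^6$ with the following properties. The fields $v_1,\dots,v_J$ are admissible,
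\[
v_0=\widehat v+\sum\nolimits_j\zeta_j\Phi b_j^\circ\quad\text{with an admissible }\widehat v\in H^2(G_0)^2\times H^4(G_0),
\]
and
\begin{align}
\ba_0(v_0,\psi)&=(F_0,\psi)+\sum\nolimits_jb_j\cdot\gamma_j^0\psi,\label{plate}\\
\ba_j(v_j,\psi)&=(F_j,\psi)-b_j\cdot\gamma_j\psi .\label{rod}
\end{align}
The test fields are all admissible ones, rigid near $P^1,\dots,P^J$ in \eqref{plate}. Both $F=\cL v$ and $b=(b_j)$ are determined by $v$.

Given $6\times6$ matrices $C_j$, let $\cA$ be the restriction of $\cL$ to those $v\in\mathfrak H$ which satisfy the \emph{point conditions}
\begin{equation}\label{point}
[v]_j:=\gamma_jv_j-\gamma_j^0\widehat v=C_jb_j,\qquad j=1,\dots,J .
\end{equation}
It extends the operator $\cL$ defined on smooth fields supported away from the points $P^j$ and from the boundaries $\partial G_i$.

\begin{proposition}\label{sa}
If the $C_j$ are symmetric, then $\cA$ is self-adjoint in $\fL$ and has a compact resolvent.
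\end{proposition}

\textbf{Proof.} Put $m=\sum_jm_{b_j^\circ}$. By \eqref{mb}, the identity \eqref{plate} is equivalent to
\begin{equation}\label{hat}
\ba_0(\widehat v,\psi)=(F_0-m,\psi)+\sum\nolimits_jb_{j6}\langle\rot\psi\rangle .
\end{equation}
By density this holds for all admissible $\psi$. Let $v'$ be another element of $\mathfrak H$. Use \eqref{hat} with $\psi=\widehat v'$, and \eqref{mb} with $b=b_j'^\circ$ and $\psi=\widehat v$. We obtain
\begin{align*}
(F_0,v_0')+\sum\nolimits_jb_j\cdot\gamma_j^0\widehat v'={}&\ba_0(\widehat v,\widehat v')+(m,\widehat v')+(m',\widehat v)\\
&+\sum\nolimits_j\big(b_j^\circ\cdot\gamma_j^0\widehat v'+b_j'^\circ\cdot\gamma_j^0\widehat v+M(b_j^\circ,b_j'^\circ)\big).
\end{align*}
The right-hand side is symmetric. Together with \eqref{rod}, this gives the generalized Green formula
\[
(\cL v,v')-(v,\cL v')=\sum\nolimits_j\big(b_j\cdot[v']_j-b_j'\cdot[v]_j\big).
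\]
Hence $\cA$ is symmetric.

The Lax--Milgram lemma and elliptic regularity, applied to \eqref{rod} and \eqref{hat}, show that $v\mapsto((\cL+1)v,b)$ is a bijection of $\mathfrak H$ onto $\fL\times\R^{6J}$. Its inverse is compact as a map into $\fL$. After complexification, compose this inverse with
\[
v\mapsto\big((\cL\pm\mathrm i)v,\ ([v]_j-C_jb_j)_j\big).
\]
The result is the identity plus a compact operator. It is injective because $\cA$ is symmetric, and therefore bijective. Both assertions follow. $\blacksquare$

\section{Determination of the parameters of the model}\label{s3}

In this section $a$ is the elastic form with the tensor $A_0$ in the layer $\Lambda$, $\theta=\omega_j\times\Theta_0$, and $\ba_0$ is taken over $\R^2$. No contrast is present.

\subsection{A weighted estimate in the layer}

Supply the space of square integrable symmetric matrix fields on $\Lambda$ with the scalar product $\int A_0e:e'$. Let $\cP$ be the orthogonal projector onto the closure of the strains of compactly supported $H^1$-fields. The following is an analogue of Stein's weighted bound for singular integrals \cite{Stein}.

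\begin{lemma}\label{proj}
$\|(1+r)^{1/2}\cP S\|\le c\|(1+r)^{1/2}S\|$.
\end{lemma}

\textbf{Proof.} After the Fourier transform in $y$, the operator $\cP$ becomes multiplication by the orthogonal projector $\cP(\xi)$ onto the closure in $L^2(\Theta_0)$ of
\[
\mathcal X_\xi=\{\operatorname{sym}((\mathrm i\xi,\partial_z)\otimes\varphi):\ \varphi\in H^1(\Theta_0;\mathbb C^3)\}.
\]
Let $|\xi'-\xi|\le|\xi|/2$. Let $T'$ be the composition of a rotation and a dilation of the plane which takes $\xi$ to $\xi'$, and put $T=\operatorname{diag}(T',1)$. The map $e\mapsto TeT^\top$ sends $\mathcal X_\xi$ onto $\mathcal X_{\xi'}$, since it replaces $\xi,\varphi$ by $\xi',T\varphi$. This map and its inverse differ from the identity by $O(|\xi'-\xi|/|\xi|)$. So the same bound holds for $(1-\cP(\xi'))\cP(\xi)$ and $(1-\cP(\xi))\cP(\xi')$. Consequently, for all nonzero $\xi,\xi'$,
\[
\|\cP(\xi)-\cP(\xi')\|\le c\min\{1,|\xi-\xi'|/|\xi|\}.
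\]
It follows that
\[
\iint\frac{\|(\cP(\xi)-\cP(\xi'))\widehat S(\xi)\|^2}{|\xi-\xi'|^3}\,d\xi'd\xi
\le c\int\frac{\|\widehat S(\xi)\|^2}{|\xi|}\,d\xi\le c\|r^{1/2}S\|^2 .
\]
The last step is the fractional Hardy inequality in $\R^2$, see \cite{Herbst}. By the Gagliardo form of the norm, $\cP(\xi)$ is a bounded multiplier in the vector-valued space $H^{1/2}(\R^2)$. This is the assertion. $\blacksquare$

\subsection{The boundary layer}

The boundary layer describes a \emph{rigid} inclusion $\theta$ loaded by $\bar b$. It will serve for all contrasts. For $R\ge4$ put
\[
sb=(1-\zeta)\Phi\bar b,\qquad s_Rb=\chi\,(sb+\ln R\;Nb)=\chi\Phi^R\bar b-\zeta\Phi\bar b .
\]
The strains of these fields vanish on $B_2$ and coincide on $B_{2R}$. Uniformly in $R$,
\begin{equation}\label{sdec}
|\nabla^kEsb|+|\nabla^kEs_Rb|\le c|b|(1+r)^{-1-k},\qquad k=0,1 .
\end{equation}

\begin{proposition}\label{bl}
There is a field $\tW b\in H^1_{loc}(\overline\Lambda)^3$, linear in $b$ and rigid on $\theta$, with $\|e(\tW b)\|\le c|b|$ and the following properties.

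{\rm(i)} For all compactly supported $\varphi\in H^1(\Lambda)^3$ rigid on $\theta$, the sum $Wb=\cU sb+\tW b$ satisfies
\begin{equation}\label{W}
a(Wb,\varphi)=\bar b\cdot\varphi|_\theta .
\end{equation}

{\rm(ii)} The rigid motion $Cb:=\tW b|_\theta$ has zero third component.

{\rm(iii)} For $R\ge4$ there is a field $Z_Rb=\cK\widetilde s_Rb+Z_R^\perp b$, both terms being supported over $B_{2R}$, such that $Z_Rb=\tW b$ and $\widetilde s_Rb=Cb$ over $B_3$, and
\begin{equation}\label{Z}
\begin{gathered}
\|e(Z_Rb-\tW b)\|\le cR^{-1/2}|b|,\qquad
\|E\widetilde s_Rb\|+\|Z_R^\perp b\|_{H^1}\le c|b|,\\
\|Z_Rb\|+\|\widetilde s_Rb\|\le cR^{3/2}|b| .
\end{gathered}
\end{equation}
\end{proposition}

\textbf{Proof.} \emph{Existence.} For compactly supported $\varphi$ put $\ell(\varphi)=\ba_0(sb,\Pi\varphi)-a(\cU sb,\varphi)$. By \eqref{c1}, \eqref{sdec} and the weighted form of \eqref{d1},
\begin{equation}\label{ell}
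|\ell(\varphi)|\le c|b|\,\|(1+r)^{-1/2}e(\varphi)\| .
\end{equation}
If $\varphi$ is rigid on $\theta$, then $\ba_0(sb,\Pi\varphi)=\bar b\cdot\varphi|_\theta$ by \eqref{fund}. Apply the Riesz theorem in the $L^2$-closure of the strains of such $\varphi$. By Korn's inequality on bounded sets, every element of this closure is the strain of a field in $H^1_{loc}$. We obtain $\tW b$, defined up to a rigid motion, with $a(\tW b,\varphi)=\ell(\varphi)$ for these $\varphi$. This is \eqref{W}.

\emph{Decay.} For any compactly supported $\varphi$, the field $\varphi-\zeta\varphi^\perp$ is rigid on $\theta$. Hence the functional
\[
a(\tW b,\varphi)=\ell(\varphi-\zeta\varphi^\perp)+a(\tW b,\zeta\varphi^\perp)
\]
also obeys \eqref{ell}. It can therefore be written as $\int A_0S:e(\varphi)$ with $\|(1+r)^{1/2}S\|\le c|b|$. This means that $e(\tW b)=\cP S$, and Lemma \ref{proj} gives $\|(1+r)^{1/2}e(\tW b)\|\le c|b|$. Put $\widetilde s=(u,w)=\Pi\tW b$. Then
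\begin{equation}\label{tail}
\|E\widetilde s\|_{\{r>q\}}+\|(\tW b)^\perp\|_{H^1(\{r>q\})}\le cq^{-1/2}|b|,\qquad q\ge1 .
\end{equation}

\emph{Normalization.} Let $q=1,2,4,\dots$, and on the annulus $q<r<4q$ consider the norm
\[
\|(u,w)\|_q=\|\nabla u\|+q^{-1}\|u\|+\|\nabla^2w\|+q^{-1}\|\nabla w\|+q^{-2}\|w\| .
\]
The scaled Korn and Poincar\'e inequalities give rigid fields $p^q$ with $\|\widetilde s-p^q\|_q\le cq^{-1/2}|b|$. Comparing on overlapping annuli, we find the following bounds for $p^{2q}-p^q$:
\[
cq^{-1/2}|b|\ \text{ (components }1,2,4,5),\qquad cq^{-3/2}|b|\ \text{ (component }6),\qquad cq^{1/2}|b|\ \text{ (component }3).
\]
So all components of $p^q$ but the third converge as $q\to\infty$. We fix the rigid motion in $\tW b$ by requiring that these five limits vanish and that $w(0)=0$. We do so for a basis of vectors $b$ and extend by linearity. Then (ii) holds, and summation of the geometric series gives
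\begin{equation}\label{norm}
\|\widetilde s\|_q\le cq^{-1/2}|b|,\qquad q\ge1 .
\end{equation}

\emph{Truncation.} Put $\widetilde s_Rb=\zeta(2r/R)\widetilde s$ and $Z_R^\perp b=\zeta(2r/R)(\tW b)^\perp$. The estimates \eqref{Z} follow from \eqref{d1}, \eqref{tail} and \eqref{norm} by the Leibniz rule. $\blacksquare$

\subsection{Choice of the self-adjoint extension}

\begin{lemma}\label{sym}
The matrix $C$ is symmetric, and
\begin{equation}\label{C}
b'\cdot Cb=a(\tW b,\tW b')-M(\bar b,\bar b')-\fd(sb,sb').
\end{equation}
\end{lemma}

\textbf{Proof.} The integral $\fd(sb,sb')$ converges by \eqref{sdec}. Since $\cL sb=-m_{\bar b}$, Lemma \ref{cons} and \eqref{fund}, \eqref{M} give
\[
a(\cU sb,\cU s_Rb')=\ln R\;\bar b\cdot Nb'+M(\bar b,\bar b')+\fd(sb,sb')+O(R^{-1}).
\]
On the other hand, $a(Wb,\cU s_Rb')=\ln R\;\bar b\cdot Nb'$ by \eqref{W}. Hence
\[
a(\tW b,\cU s_Rb')\to-M(\bar b,\bar b')-\fd(sb,sb')\qquad(R\to\infty).
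\]
Next, \eqref{W} and Proposition \ref{bl}(ii) give
\[
b'\cdot Cb=a(Wb',Z_Rb)=a(\cU s_Rb',Z_Rb)+a(\tW b',Z_Rb).
\]
As $\|e(\cU s_Rb')\|=O(\ln^{1/2}R)$, the estimate \eqref{Z} allows us to replace $Z_Rb$ by $\tW b$ and pass to the limit. $\blacksquare$

\medskip
\emph{From now on $C_j$ in \eqref{point} is the matrix $C$ of the inclusion $\omega_j\times\Theta_0$.} It depends only on $\omega_j$, $t$ and $A_0$. The last lemma of this section measures the effect of a test field which is not rigid on the inclusion.

\begin{lemma}\label{joint}
Let $\varphi=\cK\psi+\varphi^\perp$ in $\Lambda_R=B_{6R}\times\Theta_0$, where both terms are in $H^1$ and $\psi$ is rigid on $B_3$. Then
\begin{align*}
|a(\cU s_Rb+Z_Rb,\varphi)-\ba_0(s_Rb,\psi)|\le{}&cR^{-1/2}|b|\big(\|E\psi\|_{B_{6R}}+\|\varphi^\perp\|_{H^1(\Lambda_R\setminus\overline\theta)}\big)\\
&+c|b|\,\|\varphi^\perp\|_{H^1(\theta)} .
\end{align*}
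\end{lemma}

\textbf{Proof.} Subtract from $\psi$ its best rigid approximation on $4R<r<6R$, and then multiply $\psi$ and $\varphi^\perp$ by $\zeta(r/2R)$. The left-hand side does not change. By the scaled Korn and Poincar\'e inequalities, the norms on the right grow at most by a constant factor. So we may assume that both fields have compact support. Write
\[
\cU s_Rb+Z_Rb=Wb+\cU(s_Rb-sb)+(Z_Rb-\tW b).
\]
All three strains vanish on $\theta$. The third term is estimated by \eqref{Z}. By \eqref{c1} and \eqref{sdec}, the second contributes $\ba_0(s_Rb-sb,\psi)$ up to an error with the factor $R^{-1}$.

For the first term, \eqref{W} and \eqref{fund} give $a(Wb,\cK\psi)=\ba_0(sb,\psi)$. Let $\varphi^e$ be a bounded $H^1$-extension of $\varphi^\perp|_\theta$ supported over $B_2$. By \eqref{W},
\[
|a(Wb,\varphi^\perp)|=|a(Wb,\varphi^e)|\le c|b|\,\|\varphi^\perp\|_{H^1(\theta)}.\qquad\blacksquare
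\]

\section{Justification of the model}\label{s4}

\subsection{Estimates for solutions of the model problem}

Let $\tau>0$ and
\[
\eps=h/d+\tau^{1/4},\qquad R=(20\eps)^{-1},\qquad \eta=R^{-1}\ln R .
\]
We assume that $\eps$ is small, so that $R$ exceeds any required constant. Then $\tau\le R^{-4}$, $hR\le1$, the rods are longer than $R$, and the disks $B_{10R}$ around the points $P^j$ are disjoint and lie in $G_0$. We write $a_\tau=a+\tau(\cdot,\cdot)$ and $\|\varphi\|_\tau^2=a_\tau(\varphi,\varphi)$.

Let $\mathbb D$ be the union of the disks $B_3$. Let $\mathbb B$ be the union of the $4$-neighbourhoods of $\partial G_i$ in $G_i$, $i=0,\dots,J$. Integration along normals and along radii gives, for $k\in H^1$,
\begin{equation}\label{tr}
R\Big(\|k\|_{\mathbb B}^2+\sum\nolimits_i\|k\|^2_{\partial G_i}\Big)+\frac{R^2}{\ln R}\|k\|_{\mathbb D}^2\le c\big(\|k\|^2+R^2\|\nabla k\|^2\big).
\end{equation}
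From now on $\cK V$ and $\cU V$ are regarded as fields on $\Xi$, the plate component being restricted to $\Omega_\bullet$. Then
\begin{equation}\label{KJ}
\|\cK V-\cJ V\|\le c\big(R^{-1}\|V\|+R\|EV\|\big).
\end{equation}
Indeed, the terms with $\nabla w$ are estimated by interpolation. On a spare copy of a socket we need a bound for $\|V\|_{B_1}$. Let $p$ be the $L^2(B_R)$-projection of $V$ on the rigid fields. It is bounded pointwise on $B_R$ by $cR^{-1}\|V\|_{B_R}$. For $V-p=(u,w)$ we have $\|u\|_{B_R}+\sup_{B_R}|w|\le cR\|EV\|_{B_R}$. This proves \eqref{KJ}.

Suppose now that
\begin{equation}\label{eq}
f\in\widehat\fL,\qquad g=\cJ^*f,\qquad(\cA+\tau)v=g,\qquad F=g-\tau v .
\end{equation}
The operator $\cA$ need not be positive, so no energy estimate is available yet. We measure everything by
\[
\cN^2=\tau^{-1}\|f\|^2+\tau\|v\|^2+|b|^2+\|Ev\|^2_{\text{off }\mathbb D},\qquad|b|^2=\sum\nolimits_j|b_j|^2 ,
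\]
and bound $\cN$ at the end. Note that $\|F\|\le\|f-\tau\cJ v\|\le2\tau^{1/2}\cN\le2R^{-2}\cN$.

We detach the singularities at the scale $R$ by putting $\widetilde v=v_0-\sum_j\chi_j\Phi^Rb_j^\circ$. By \eqref{N}, the point conditions become
\begin{equation}\label{pointR}
\gamma_jv_j=\gamma_j^0\widetilde v+(\ln R\;N+C_j)b_j .
\end{equation}

\begin{lemma}\label{reg}
The following estimates hold:
\begin{gather}
R^2\sum\nolimits_j|b_{j3}|^2+R\sum\nolimits_j\kappa_j^{-1}|b_j|^2\le c\cN^2,\label{bsmall}\\
\|E\widetilde v\|^2+R^2\|\nabla E\widetilde v\|^2+R^2\sum\nolimits_j\|\nabla Ev_j\|^2\le c\cN^2 .\label{smooth}
\end{gather}
\end{lemma}

\textbf{Proof.} On a rod write $D_jEv_j=(n^u,n^w)$. By \eqref{rod}, $|\partial_zn^u|+|\partial_z^2n^w|\le c|F_j|$. Interpolation gives $\|\nabla Ev_j\|\le c(R^{-1}\|Ev_j\|+R\|F_j\|)$. Testing \eqref{rod} with $\zeta(z)p$, $p\in\R^6$, we get
\[
\kappa_j^{-1/2}|b_j|\le c(\|Ev_j\|_{\mathbb B}+\|F_j\|).
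\]
With \eqref{tr}, this bounds the second sum in \eqref{bsmall}. Testing \eqref{plate} with the deflection $\chi_j$, we get
\[
|b_{j3}|\le c(R^{-1}\|Ev_0\|_{B_{3R}\setminus B_{2R}}+R\|F_0\|_{B_{3R}}),
\]
which bounds the first sum.

The field $\widetilde v$ satisfies \eqref{hat} with $F_0-m$ replaced by a load $\widetilde F=(\widetilde F^u,\widetilde F^w)$. It differs from $F_0$ by the commutators of $\cL$ with the $\chi_j$, supported in $2R\le r\le3R$. Their in-plane parts are $O(R^{-2}|b_j|)$, and their bending parts are $O(R^{-3}|b_j|+R^{-2}|b_{j3}|)$. Therefore
\[
R\|\widetilde F^u\|+R^2\|\widetilde F^w\|\le c\cN .
\]
Outside the disks $B_{2R}$, the bound $\|E\widetilde v\|\le c\cN$ follows from the definition of $\widetilde v$ and \eqref{bsmall}. To extend it inside, test the equation with $\chi_j(\widetilde v-p)$, where $p$ is the best rigid approximation of $\widetilde v$ on $2R<r<3R$. The scaled Korn and Poincar\'e inequalities give
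\[
\|E\widetilde v\|_{B_{2R}}\le c\big(\|E\widetilde v\|_{B_{3R}\setminus B_{2R}}+R\|\widetilde F^u\|_{B_{3R}}+R^2\|\widetilde F^w\|_{B_{3R}}\big).
\]

Finally, apply the local elliptic estimates on patches of size $R$, subtracting a rigid field on those not adjacent to a clamped edge. They are uniform, because $R^{-1}G_0$ is a dilation of $\omega_0$ by a factor at least one. Summing over the patches, we obtain
\[
R\|\nabla E\widetilde v\|\le c\big(\|E\widetilde v\|+R\|\widetilde F^u\|+R^2\|\widetilde F^w\|+(hR)^{-1/2}R\sigma\big).
\]
Here $\sigma=|\sum_jb_{j6}|/(2|G_0|)$ is the magnitude of the tangential traction on a free edge, and $O(1/hR)$ is the number of boundary patches. Since $J\le c(hR)^{-2}$, we have $\sigma\le chR^{-1}|b|$. So the last term does not exceed $c|b|$. $\blacksquare$

\medskip
We now restore the field of the torque, which the model omits. Put
\[
v^*=v+\sum\nolimits_j\chi_j\Phi_6b_{j6},\qquad v^r=v^*-\sum\nolimits_j\chi_j\Phi^R\bar b_j .
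\]
Thus $v^r_j=v_j$ on the rods, and $v_0^r=\widetilde v+\sum_j\chi_j\Phi_3^Rb_{j3}$.

\begin{lemma}\label{drill}
If $\psi$ is admissible and $\psi_0$ equals a rigid field $p^j$ near each $P^j$, then
\begin{equation}\label{equil}
\ba(v^*,\psi)=(F,\psi)+\sum\nolimits_jb_j\cdot(p^j-\gamma_j\psi_j)+O(R^{-1}|b|\,\|E\psi\|).
\end{equation}
\end{lemma}

\textbf{Proof.} Let $u$ be the in-plane part of $\psi_0$ minus a rigid field with rotation $\langle\rot\psi_0\rangle$. Korn's inequality in $G_0$ gives $\|\nabla u\|\le c\|E\psi\|$, and its constant is invariant under dilations. By \eqref{fund},
\[
\ba_0(\chi_j\Phi_6,\psi_0)=p^j_6-\langle\rot\psi_0\rangle+\text{(commutator term)}.
\]
The commutator is $O(R^{-3})$ and is supported in $2R\le r\le3R$. It is paired with $u$, from which we may subtract its mean over this annulus. So the last term is at most $cR^{-1}\|\nabla u\|_{B_{3R}}$. Multiply by $b_{j6}$, sum over $j$, and add \eqref{plate} and \eqref{rod}. $\blacksquare$

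\subsection{The approximate solution}

We make $v^r$ rigid near the joints and zero near the clamped parts. Let $\zeta_\Gamma$ be $\zeta$ evaluated at the distance to the clamped boundary of the element, and $\zeta_\Gamma=0$ if there is none. Put $V^r=v^r+\delta$, where
\[
\delta_0=-\zeta_\Gamma v_0^r-\sum\nolimits_j\zeta_j(v_0^r-\gamma_j^0\widetilde v),\qquad
\delta_j=-\zeta_\Gamma v_j-\zeta(z)(v_j-\gamma_jv_j).
\]
The field $\delta$ is supported in $\overline{\mathbb B\cup\mathbb D}$. We claim that
\begin{equation}\label{Vr}
\begin{aligned}
\|\delta\|_{\mathbb B}+\|E\delta\|_{\mathbb B}+\|EV^r\|_{H^1(\mathbb B)}+\Big(\sum\nolimits_i\|EV^r\|^2_{\partial G_i}\Big)^{1/2}&\le cR^{-1/2}\cN,\\
\|\delta\|_{\mathbb D}+\|E\delta\|_{\mathbb D}+\|EV^r\|_{\mathbb D}+\|\nabla EV^r\|_{\text{off }\mathbb B}&\le c\eta\cN,\\
\|EV^r\|&\le c\cN .
\end{aligned}
\end{equation}

To see this, recall that $|\nabla^2u|\le c|\nabla e(u)|$. Hence, on a cell of unit size, the $H^2\times H^3$-norm of a field is bounded by the $H^1$-norm of its strain, as soon as rigid fields are excluded. On $\mathbb B$ they are excluded by the clamping or by the subtraction of $\gamma_jv_j$. The first line thus follows from \eqref{smooth} and \eqref{tr}.

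For $\widetilde v-\gamma_j^0\widetilde v$ on $\mathbb D$, the rotation in the plane is not excluded. We therefore apply \eqref{tr} also to $k=\rot\widetilde u-\langle\rot\widetilde v\rangle$, where $\widetilde u$ is the in-plane part of $\widetilde v$. Here $\|k\|\le c\|E\widetilde v\|$ and $|\nabla k|\le c|\nabla E\widetilde v|$.

It remains to treat the terms with $b_{j3}$. The $H^2(B_3)$-norm of $\Phi_3^R$ and the $H^3(B_3)$-norm of $(1-\zeta)\Phi_3^R$ are $O(\ln R)$. Moreover $\|\nabla E(\chi\Phi^R_3)\|_{\{r>3\}}=O(\ln^{1/2}R)$ and $\|E(\chi\Phi_3^R)\|=O(R)$. With \eqref{bsmall}, this completes the proof of \eqref{Vr}.

Next we put
\begin{equation}\label{V}
V^s=\sum\nolimits_js_Rb_j,\qquad V=V^r+V^s=v^*+\delta-\sum\nolimits_j\zeta_j\Phi\bar b_j .
\end{equation}
By \eqref{sdec}, and since $V^s=v^*-v^r$ off $\mathbb D$,
\begin{equation}\label{Vs}
\|\nabla EV^s\|\le c|b|,\qquad\|EV^s\|\le c\cN,\qquad\|V-v\|\le c\cN\ln^{1/2}R .
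\end{equation}
The logarithm comes from the $L^2$-norm of $(\chi-\zeta)\Phi_6$.

Let $Z=\sum_jZ_Rb_j$ in $\Omega_\bullet$ and $Z=0$ in the rods. The approximate solution is
\[
U=U^0+Z,\qquad U^0=\cU V .
\]
On the wall of the $j$-th socket, its trace from the rod is the rigid motion $\gamma_jv_j$. Its trace from the plate is $\gamma_j^0\widetilde v+\ln R\;Nb_j+C_jb_j$. These agree by \eqref{pointR}, so $U\in H$. By \eqref{KJ}, \eqref{Vs}, \eqref{Z} and $\tau\le R^{-4}$,
\begin{equation}\label{L2}
\tau^{1/2}\|U^0-\cJ v\|\le cR^{-1}\cN,\qquad\tau^{1/2}\|Z\|\le cR^{-1/2}\cN .
\end{equation}

\subsection{The discrepancy}

\begin{proposition}\label{res}
For all $\varphi\in H$,
\begin{equation}\label{resid}
|a_\tau(U,\varphi)-(f,\varphi)|\le cR^{-1/2}\cN\|\varphi\|_\tau .
\end{equation}
Moreover, $\cN^2\le c\tau^{-1}\|f\|^2$.
\end{proposition}

\textbf{Proof.} Let $\psi=\Pi\varphi$. In this proof, $\simeq$ denotes equality up to the right-hand side of \eqref{resid}. By \eqref{c1}, \eqref{d1} and \eqref{Vr},
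\[
a(\cU V^r,\varphi)\simeq\ba(V^r,\psi).
\]
Apply Lemma \ref{joint} at every joint. The last term there contains the unweighted norm on $\theta_j$. Hence these terms sum to at most
\[
c\Big(\sum\nolimits_j\kappa_j^{-1}|b_j|^2\Big)^{1/2}\|\varphi^\perp\|_{H^1},
\]
which is negligible by \eqref{bsmall}. This is why the rigid inclusion serves for every contrast. We conclude that $a(\cU V^s+Z,\varphi)\simeq\ba_0(V^s,\psi)$.

Since $E\psi=0$ on $\mathbb D$, the relations \eqref{V}, \eqref{Vr} and \eqref{equil} give
\[
a(U,\varphi)\simeq\ba(V,\psi)\simeq\ba(v^*,\psi)\simeq(F,\psi)=(f-\tau\cJ v,\cJ\psi).
\]
From \eqref{d1}, \eqref{KJ} and $\|\psi\|\le\|\varphi\|+\|\varphi-\cJ\psi\|$ we get $\tau^{1/2}\|\varphi-\cJ\psi\|\le cR^{-1}\|\varphi\|_\tau$. Together with \eqref{L2}, this shows that $(f-\tau\cJ v,\cJ\psi)\simeq(f-\tau U,\varphi)$. So \eqref{resid} holds.

Taking $\varphi=U$ gives $\|U\|_\tau\le c\cN_0$, where $\cN_0=\tau^{-1/2}\|f\|+R^{-1/2}\cN$. We now bound each term of $\cN$ by $c\cN_0$.

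Testing \eqref{W} with $\zeta(r)$ times a rigid motion shows that $|\bar b_j|\le c\|e(Wb_j)\|_{B_3\times\Theta_0}$. This strain vanishes on the socket, and equals $e(U)-e(\cU V^r)$ in the rest of $B_3\times\Theta_0$. By \eqref{Vr} and \eqref{bsmall}, $|b|\le c\cN_0$.

Next, the form of $e(\cU V)$ in the proof of Lemma \ref{cons} gives
\[
\|EV\|\le c(\|e(U^0)\|+\|\nabla EV\|)\le c(\|U\|_\tau+|b|+R^{-1/2}\cN)\le c\cN_0 .
\]
Off $\mathbb D$ we have $\|E(V-v)\|\le c(|b|+R^{-1/2}\cN)$. Finally, $\tau^{1/2}\|v\|\le c\cN_0$ by \eqref{L2}. Thus $\cN\le c\cN_0$, and for large $R$ the term $R^{-1/2}\cN$ is absorbed. $\blacksquare$

\subsection{The energy}

\begin{proposition}\label{en}
$2(f,U)-a_\tau(U,U)=(g,v)+O(\eta\cN^2)$.
\end{proposition}

\textbf{Proof.} Now $\simeq$ denotes equality up to $O(\eta\cN^2)$. Put $K_j=M(\bar b_j,\bar b_j)+\fd(sb_j,sb_j)$.

\emph{Step 1: the outer field.} By Lemma \ref{cons}, $a(U^0,U^0)=\ba(V,V)+\fd(V,V)$. Using \eqref{Vr} separately on $\mathbb B$ and off $\mathbb B$, we get $\fd(V^r,V^r)\simeq0$. The support of $V^s$ does not meet $\mathbb B$. After an integration by parts, every term of $\fd(V^r,V^s)$ contains $\nabla EV^r$. So $\fd(V^r,V^s)\simeq0$ by \eqref{Vr} and \eqref{Vs}. By \eqref{sdec}, $\fd(V^s,V^s)\simeq\sum_j\fd(sb_j,sb_j)$.

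By \eqref{V},
\[
\ba(V,V)=\ba(v^*,V)+\ba(\delta,V)-\sum\nolimits_j\ba_0(\zeta_j\Phi\bar b_j,V^r+s_Rb_j).
\]
All integrals converge, because $EV^r$ and $EV^s$ vanish on the disks $B_2$. The terms with $\delta$ and with $V^r$ are negligible by \eqref{Vr}. Further, $-\ba_0(\zeta\Phi\bar b_j,s_Rb_j)=M(\bar b_j,\bar b_j)$ by \eqref{M}. Lemma \ref{drill} with $\psi=V$, together with \eqref{pointR} and \eqref{Vs}, gives
\[
\ba(v^*,V)\simeq(F,v)-\sum\nolimits_jb_j\cdot C_jb_j .
\]
By \eqref{L2}, $2(f,U^0)-\tau\|U^0\|^2\simeq2(g,v)-\tau\|v\|^2$. As $F=g-\tau v$, we arrive at
\begin{equation}\label{e1}
2(f,U^0)-a_\tau(U^0,U^0)\simeq(g,v)+\sum\nolimits_j(b_j\cdot C_jb_j-K_j).
\end{equation}

\emph{Step 2: the regular part and the boundary layer.} Let $\widetilde s=\sum_j\widetilde s_Rb_j$. By \eqref{c1}, \eqref{Z} and \eqref{Vr},
\[
a(\cU V^r,Z)\simeq\ba_0(V^r,\widetilde s)=\ba_0(v^r,\widetilde s),
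\]
since $E\widetilde s=0$ on $\mathbb B\cup\mathbb D$. On $B_{2R}$, the field $v_0-v_0^r$ has the strain of $\sum_{k=1,2,4,5}\Phi_kb_{jk}$. Therefore \eqref{plate} and \eqref{fund} give
\[
\ba_0(v^r,\widetilde s)=(F,\widetilde s)+\sum\nolimits_j\big(b_{j3}(C_jb_j)_3+b_{j6}\langle\rot\widetilde s\rangle\big)=(f-\tau\cJ v,\cJ\widetilde s).
\]
The sum vanishes by Proposition \ref{bl}(ii) and because $\widetilde s$ has compact support. By \eqref{KJ} and \eqref{Z}, $\|Z-\cJ\widetilde s\|\le cR|b|$. With \eqref{L2} this yields
\begin{equation}\label{e2}
(f-\tau U^0,Z)-a(\cU V^r,Z)\simeq0,\qquad\tau\|Z\|^2\simeq0 .
\end{equation}

\emph{Step 3: the singular part and the boundary layer.} By \eqref{W},
\[
a(\cU s_Rb_j,Z_Rb_j)=b_j\cdot C_jb_j-a(\tW b_j,Z_Rb_j).
\]
Completing the square and using \eqref{Z}, we obtain
\begin{equation}\label{e3}
-2a(\cU V^s,Z)-a(Z,Z)\simeq\sum\nolimits_j\big(a(\tW b_j,\tW b_j)-2b_j\cdot C_jb_j\big).
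\end{equation}
Combining \eqref{e1}--\eqref{e3}, we find
\[
2(f,U)-a_\tau(U,U)\simeq(g,v)+\sum\nolimits_j\big(a(\tW b_j,\tW b_j)-K_j-b_j\cdot C_jb_j\big).
\]
Every term of the sum is zero by \eqref{C}. $\blacksquare$

\subsection{Theorem on asymptotics}

We return to the original units. Put $\cA^h=h^{-2}\cA$. Let $\cJ^h$ be $\cJ$ followed by the restriction to $\Xi$ and the unitary dilation onto $L^2(\Xi(h);\rho\,dx)^3$. Let
\[
0\le\mu_1^h\le\mu_2^h\le\dots
\]
be the non-negative eigenvalues of $\cA^h$, counted with multiplicity. There are infinitely many of them, since $\cA$ is positive on smooth fields supported away from the joints and the boundaries.

\begin{theorem}\label{main}
There are $\eps_0>0$ and $c>0$, independent of $h$, $d$, $J$, $P^j$, $l_j$, $\kappa_j$ and of the choice of clamped parts, with the following properties.

{\rm(i)} If $\tau>0$ and $\eps=h/d+(h^2\tau)^{1/4}<\eps_0$, then $\cA^h$ has no spectrum in $[-\tau,0)$, and
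\[
\big\|(\cT^h+\tau)^{-1}-\cJ^h(\cA^h+\tau)^{-1}(\cJ^h)^*\big\|\le c\,\tau^{-1}\eps|\ln\eps| .
\]

{\rm(ii)} Let $n\in\mathbb N$ and $\nu_n=\min\{\lambda^n(h),\mu_n^h\}$. If $\eps=h/d+(h^2\nu_n)^{1/4}<\eps_0$, then
\[
|\lambda^n(h)-\mu_n^h|\le c\,\nu_n\,\eps|\ln\eps| .
\]
In particular, for $h/d<\eps_0/2$, any negative eigenvalue of $\cA^h$ lies below $-(\eps_0/2)^4h^{-2}$.
\end{theorem}

\textbf{Proof.} We work in stretched units and write $\tau$ for $h^2\tau$. Proposition \ref{res} with $f=0$ shows that $-\tau$ is not an eigenvalue of $\cA$. The same applies to every smaller positive $\tau$. By Proposition \ref{sa}, the interval $[-\tau,0)$ is free of spectrum, and \eqref{eq} is solvable for every $f$.

Let $U^f\in H$ solve $a_\tau(U^f,\varphi)=(f,\varphi)$ for all $\varphi\in H$. By \eqref{resid}, $\|U^f-U\|_\tau^2\le cR^{-1}\cN^2$. Propositions \ref{res} and \ref{en} now give
\[
(f,U^f)=2(f,U)-a_\tau(U,U)+\|U^f-U\|_\tau^2=(g,v)+O(\eta\tau^{-1}\|f\|^2).
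\]
The expressions $(f,U^f)$ and $(g,v)$ are the quadratic forms of two compact self-adjoint operators in $\widehat\fL$. Hence
\begin{equation}\label{big}
\big\|\big((\cT+\tau)^{-1}\oplus0\big)-\cJ(\cA+\tau)^{-1}\cJ^*\big\|\le c\eta\tau^{-1}.
\end{equation}
Since $\eta\le c\eps|\ln\eps|$, compression to $L^2(\Xi;\rho\,dx)^3$ proves (i).

Write $\lambda_n=h^2\lambda^n(h)$ and $\mu_n=h^2\mu_n^h$. As $\cJ$ is an isometry and $\cA$ has no spectrum in $[-\tau,0)$, the positive eigenvalues of the two operators in \eqref{big} are $(\lambda_n+\tau)^{-1}$ and $(\mu_n+\tau)^{-1}$. By the max-min principle,
\[
\Big|\frac{\tau}{\lambda_n+\tau}-\frac{\tau}{\mu_n+\tau}\Big|\le c\eta\qquad\text{for all }n .
\]
We may assume that $c\eta\le1/4$. If $\nu_n>0$, take $\tau=h^2\nu_n$. One of the fractions then equals $1/2$, and (ii) follows. If $\nu_n=0$, one of the fractions equals $1$. Letting $\tau\to0$ shows that both eigenvalues vanish. $\blacksquare$

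\section{Final remarks}\label{s5}

\subsection{The logarithm in the point conditions}

Let us normalize the singular solutions by the logarithm of the original distance, that is, use $\Phi^{1/h}$. The matrix in \eqref{pointR} then becomes
\[
|\ln h|\,N+C_j .
\]
It replaces the scalar parameter of \cite{BCN2}, which is composed of $|\ln h|$ and the logarithmic capacity of $\omega_j$. Only $C_j$ requires a three-dimensional computation. This is done once for each cross-section, and is independent of $h$, of the frequency and of the material of the rod.

By the Fourier representation of $\mathbb F$, the block $(N_{ik})_{i,k=4,5}$ has the same eigenvalues $\sigma_1,\sigma_2>0$ as
\[
\frac1{4\pi^2}\int_{|\xi|=1}\frac{\xi\otimes\xi}{D_0(0,\xi\otimes\xi)\cdot(0,\xi\otimes\xi)}\,ds_\xi .
\]
For an isotropic layer of flexural rigidity $D$, both equal $(4\pi D)^{-1}$.

\subsection{Rocking of stiff rods}\label{s52}

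The logarithm can govern the leading term of the spectrum. In this subsection constants may depend on the fixed configuration.

\begin{corollary}
Let the edge of the plate be clamped and the ends of the rods be free. Fix $J$, $P^j$, $l_j$, and let $\kappa_j=h^{-\alpha}$ with $\alpha\ge1$. Let $m_1\ge\dots\ge m_{2J}$ be the numbers $\frac13\sigma_i\rho_j|\omega_j|l_j^3$, $i=1,2$, $j=1,\dots,J$. Then, as $h\to0$,
\[
\lambda^n(h)=\frac{h^{1+\alpha}}{m_n|\ln h|+O(1)}\quad(n\le2J),\qquad\lambda^{2J+1}(h)\ge ch^{1+\alpha}.
\]
\end{corollary}

\textbf{Proof.} Let $\cA v=g$. Testing \eqref{rod} with rigid fields gives $b_j\cdot p=(g_j,p)$. Thus $|b_{jk}|^2\le ch^{-1-\alpha}\|g\|^2$ for $k=1,2,3,6$. The components $b_{j4},b_{j5}$ are the scalar products of $g_j$ with two orthogonal fields of squared norm
\[
\tfrac13\rho_j|\omega_j|l_j^3h^{-3-\alpha}(1+O(h)).
\]
If $g=0$, then $b=0$, $v_0=0$ and $v_j=0$, so $\cA$ is invertible.

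Take $R=d/(20h)$. By \eqref{rod} and \eqref{pointR},
\[
(g,v)=(g_0,v_0)+\sum\nolimits_j\big(\ba_j(v_j,v_j)+b_j\cdot\gamma_j^0\widetilde v+b_j\cdot(\ln R\;N+C_j)b_j\big).
\]
Here $\ba_j(v_j,v_j)=(g_j,v_j-\gamma_jv_j)\le ch^{-4}\|g\|^2$ by the Friedrichs inequality. After a dilation, $\widetilde v$ solves a Dirichlet problem in a fixed domain. Hence
\[
|(g_0,v_0)|+\sum\nolimits_j|b_j\cdot\gamma_j^0\widetilde v|\le c\Big(R^4\|g_0\|^2+|b|^2+R^2\sum\nolimits_j|b_{j3}|^2\Big)\le ch^{-3-\alpha}\|g\|^2 .
\]
It follows that $h^{3+\alpha}\cA^{-1}=|\ln h|\,\mathcal B+O(1)$ in norm, where $\mathcal B$ has rank $2J$ and nonzero eigenvalues $m_1,\dots,m_{2J}$. The max-min principle gives the assertion for $\mu_n^h$, and Theorem \ref{main}(ii) transfers it to $\lambda^n(h)$. $\blacksquare$

\medskip
The explicit formula has relative precision $|\ln h|^{-1}$. The operator $\cA^h$ gives the same eigenvalues with relative precision $h|\ln h|$.

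\subsection{Scope of the result}

The diameters of the rods are comparable with the thickness of the plate. The stiffness and the density of a rod are multiplied by the same factor. Both assumptions are those of \cite{BCN2}, and we have not tried to remove them. The model contains no corrections for the edge of the plate or the ends of the rods. Such corrections are in general of relative order $h$, cf.\ \cite{DDFR}, so a higher power of $\eps$ is not to be expected. We do not prove that the factor $|\ln\eps|$ is necessary.

\end{document}
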